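# A short proof of the degrees-of-freedom theorem for generic block-fading MIMO channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koliander, Riegler, Durisi and Hlawatsch proved that a generic noncoherent block-fading channel with $T$ transmit antennas, $R$ receive antennas, block length $N$ and correlation rank $Q$ has $T(1-1/N)$ degrees of freedom whenever $TQ<N$ and $R\ge T(N-1)/(N-TQ)$. We give a short, self-contained proof over this whole range. The lower bound rests on one explicit 0/1 coloring matrix, for which the Jacobian has full rank because a chain of overlapping intervals covers a cycle. The upper bound gives the receiver side information that turns the first time slot into a pilot. The proof also covers non-Gaussian fading.

## 1. The theorem

Let $T,R,Q,N$ be positive integers. Unless stated otherwise, $0\le t<T$, $0\le r<R$ and $0\le q<Q$. Time slots $n$ are residues modulo $N$.

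We use the model of [1], written slot by slot. In slot $n$ the transmitter sends $x_n=(x_{t,n})_t\in\mathbb C^T$, and the receiver observes

$$
y_n=\sqrt P\,H_nx_n+w_n\in\mathbb C^R,
\qquad
(H_n)_{r,t}=\sum_q Z_{r,t}[n,q]\,s_{r,t,q}.
$$

Here $P=\rho/T$, where $\rho$ is the signal-to-noise ratio. The known matrices $Z_{r,t}\in\mathbb C^{N\times Q}$ together form the *coloring matrix* $Z$. The input $x$, the fading vector $s\in\mathbb C^{RTQ}$ and the noise $w$ are independent, and $w$ has i.i.d. $\mathcal{CN}(0,1)$ entries. Fading and noise are redrawn independently in each block, and neither terminal knows their values. The capacity is

$$
C(\rho)=\frac1N\sup\bigl\{I(x;y):\mathbb E\|x\|^2\le TN\bigr\}.
$$

In [1], $s$ has i.i.d. $\mathcal{CN}(0,1)$ entries. We assume only that $s$ has a density, a finite second moment and finite differential entropy $h(s)$.

**Theorem.** Suppose that

$$
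TQ<N\qquad\text{and}\qquad R(N-TQ)\ge T(N-1).\tag{1}
$$

Then, for every $Z$ outside the zero set of a nonzero polynomial, and hence for Lebesgue-almost every $Z$,

$$
\lim_{\rho\to\infty}\frac{C(\rho)}{\log\rho}=T\Bigl(1-\frac1N\Bigr).
$$

For Gaussian $s$ this gives the main theorem of [1] (Theorem 1 there).

## 2. Previous work and what is new

Zheng and Tse [2] found the degrees of freedom for constant block fading. For correlated block fading, Liang and Veeravalli [3] treated $T=R=1$, and Morgenshtern et al. [4] treated $T=1$. The lower bound in the theorem first appeared in [5], the matching upper bound for $Q=1$ in [6], and the complete result in [1]. The proof in [1] is the simplest complete one that I know of. Its lower bound uses twelve lemmas and four appendices.

Two later papers bear on parts of that proof. Ngo, Yang and Guillaud [7] extended [2] to non-Gaussian fading by a duality argument. Xiong et al. [8], working on a different channel, express achievable degrees of freedom as a difference of Jacobian ranks, using information dimension [9, 10]. Their formula could replace the analytic part of the lower bound in [1]. It supplies neither the rank computation nor the upper bound for this channel.

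We keep the outline of the lower bound in [1, 5], which is to exhibit one nonzero Jacobian minor and then compare $h(y)$ with $h(y\mid x)$. The three substantial steps are replaced as follows.

| Step | In [1] | Here |
|---|---|---|
| Jacobian rank | Induction on $R$ with block-determinant reductions, and a pilot allocation analyzed by lcm/gcd arithmetic (Appendices A, D) | One closed-form 0/1 matrix, with all pilots in slot $0$ |
| Output entropy | Bézout's theorem, entropy under finite-to-one maps, and subharmonic functions (Section VI-C, Appendices B, C) | The inverse function theorem and truncation of a density |
| Upper bound | Reduction to $T$ single-input channels, then the theorem of [2] | A direct argument that cites no capacity result |

The new contributions are the rank argument (Lemma 3), the direct upper bound (Section 5), and the resulting extension to non-Gaussian fading. Lemma 1 is standard, and Lemma 2 is a special case of the information-dimension principle in [8–10]. Both are proved here from scratch.

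Beyond textbook entropy inequalities, we use only the inverse function theorem and the fact that the zero set of a nonzero polynomial is null. Logarithms are natural. Constants in $O(\cdot)$ may depend on $T,R,Q,N,Z$ and the law of $s$, but not on $P$ or on the admissible input law.

## 3. Two entropy bounds

In this section, $V$ is a random vector in $\mathbb C^m$ with $\mathbb E\|V\|^2<\infty$, and $w\sim\mathcal{CN}(0,I_m)$ is independent of all other variables.

**Lemma 1.** Suppose $V$ lies in the column space of an $m\times k$ matrix that is a function of a random variable $U$. Then

$$
h(V+w\mid U)\le h(w)+k\log\bigl(1+\mathbb E\|V\|^2\bigr).
$$

*Proof.* The positive semidefinite matrix $K=\mathbb E[VV^{\mathsf H}\mid U]$ has rank at most $k$. Gaussians maximize entropy for given second moments, so

$$
h(V+w\mid U)-h(w)\le\mathbb E\log\det(I+K)\le k\,\mathbb E\log(1+\operatorname{tr}K).
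$$

Now apply Jensen's inequality. ∎

**Lemma 2.** Suppose $V=G(\xi)$, where $\xi$ has a density on $\mathbb C^m$ and $G:\mathbb C^m\to\mathbb C^m$ is a polynomial map whose Jacobian determinant is not identically zero. Then

$$
h(\sqrt P\,V+w)\ge m\log P-o(\log P).
$$

*Proof.* The Jacobian determinant vanishes only on a null set. By the inverse function theorem, the complement of that set is a countable union of open sets on each of which $G$ is a diffeomorphism. Preimages of null sets under $G$ are therefore null, so $V$ has a density $f$.

Fix $M$ large enough that the event $A=\{f(V)\le M\}$ has probability $\theta>0$. Given $A$, the density of $\sqrt P\,V$ is at most $M/(\theta P^m)$. Adding the independent noise $w$ preserves this bound, so the entropy of $\sqrt P\,V+w$ given $A$ is at least $\log(\theta P^m/M)$. Given the complement of $A$, the entropy is at least $h(w)>0$. Conditioning does not increase entropy, so

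$$
h(\sqrt P\,V+w)\ge\theta m\log P+\theta\log(\theta/M).
$$

Divide by $\log P$ and let $P\to\infty$. Then let $M\to\infty$, so that $\theta\to1$. ∎

## 4. The lower bound

Fix $x_{t,0}=1$ for every $t$. Collect $s$ and the remaining input symbols in a vector

$$
\xi=\bigl(s,(x_n)_{n\ne0}\bigr)\in\mathbb C^d,\qquad d=RTQ+T(N-1).
$$

The noiseless output $F_Z(\xi)=(H_nx_n)_n\in\mathbb C^{RN}$ is polynomial in $Z$ and $\xi$. Write $\mathbf 1$ for the all-ones vector.

**Lemma 3.** Under (1), there is a coloring matrix $Z^\star$ with entries in $\{0,1\}$ such that the derivative of $F_{Z^\star}$ at $\xi=\mathbf 1$ is injective.

*Proof.* Put $\delta=N/T-Q$. Hypothesis (1) says exactly that $\delta>0$ and $R\delta\ge N-1$. For $0\le r\le R$ and $0\le t\le T$, define

$$
p(r,t)=\lfloor tN/T+r\delta\rfloor .
$$

Then $p$ is nondecreasing in $r$, and

$$
p(r,t+1)=p(r+1,t)+Q,\qquad p(r,T)=p(r,0)+N.\tag{2}
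$$

For $r<R$ and $t<T$, define the nonempty sets of integers

$$
S_{r,t,0}=\{p(r,t),\dots,p(r+1,t)\},\qquad
S_{r,t,q}=\{p(r+1,t)+q\}\quad(1\le q<Q).
$$

By the first identity in (2), these $Q$ sets partition $\{p(r,t),\dots,p(r,t+1)-1\}$. By the second, the $TQ$ sets with a given $r$ partition $N$ consecutive integers. Read modulo $N$, they therefore partition the slots.

Let column $q$ of $Z^\star_{r,t}$ be the indicator vector of $S_{r,t,q}$ modulo $N$. Each output coordinate is then a single product:

$$
F_{Z^\star}(\xi)_{r,n}=s_{r,t,q}\,x_{t,n}\qquad(n\in S_{r,t,q}).
$$

Let $(u,v)$ lie in the kernel of the derivative at $\mathbf 1$. Here $u$ is the variation of $s$ and $v$ is the variation of $x$, so $v_{t,0}=0$. The kernel equations are

$$
u_{r,t,q}+v_{t,n}=0\qquad(n\in S_{r,t,q}).\tag{3}
$$

Fix $t$. By (3), the function $n\mapsto v_{t,n}$ is constant on each of the intervals $S_{0,t,0},\dots,S_{R-1,t,0}$. Consecutive intervals share an endpoint, so it is constant on their union $\{p(0,t),\dots,p(R,t)\}$.

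Since $R\delta\ge N-1$, we have $p(R,t)\ge p(0,t)+N-1$, so this union covers every slot. Hence $v_{t,n}=v_{t,0}=0$ for all $n$. Finally, every $S_{r,t,q}$ is nonempty, so (3) gives $u=0$. ∎

*Example.* Take $(T,Q,N,R)=(2,2,7,4)$, where the second inequality in (1) is an equality. The letters A, a, B, b mark the sets $S_{r,0,0}$, $S_{r,0,1}$, $S_{r,1,0}$, $S_{r,1,1}$, respectively.

| slot | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| $r=0$ | A | A | a | B | B | B | b |
| $r=1$ | b | A | A | A | a | B | B |
| $r=2$ | B | B | b | A | A | a | B |
| $r=3$ | a | B | B | b | A | A | A |

The A-intervals in consecutive rows overlap and together cover all slots. The same holds, cyclically, for the B-intervals.

**Proof of the lower bound.** By Lemma 3, we can choose $d$ output coordinates whose Jacobian is invertible at $Z=Z^\star$, $\xi=\mathbf 1$. For any $Z$, let $G_Z:\mathbb C^d\to\mathbb C^d$ consist of those coordinates of $F_Z$. Let $\Delta(Z)$ be its Jacobian determinant at $\mathbf 1$. Then $\Delta$ is a polynomial in $Z$, and $\Delta(Z^\star)\ne0$.

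Fix any $Z$ with $\Delta(Z)\ne0$. Take the symbols $x_{t,n}$ with $n\ne0$ to be i.i.d. $\mathcal{CN}(0,1)$. Then $\mathbb E\|x\|^2=TN$. Since $s$ and $x$ are independent, $\xi$ has a density and $G_Z(\xi)$ has a finite second moment.

Let $\tilde y=\sqrt P\,G_Z(\xi)+\tilde w$ be the chosen coordinates of $y$. Lemma 2 gives

$$
h(\tilde y)\ge d\log P-o(\log P).
$$

Given $x$, the vector $G_Z(\xi)$ is a linear function of $s\in\mathbb C^{RTQ}$. So Lemma 1, with $U=x$, gives

$$
h(\tilde y\mid x)\le RTQ\log P+O(1).
$$

Subtracting, we obtain

$$
N\,C(\rho)\ge I(x;\tilde y)\ge T(N-1)\log P-o(\log P).\tag{4}
$$

## 5. The upper bound

This section holds for every $Z$ and does not use (1). Let $x$ be any admissible input, let $P\ge e$, and put $a=\sqrt P\,x$. Define

$$
c_t=\begin{cases}a_{t,0}&\text{if }|a_{t,0}|\ge1,\\ 1&\text{otherwise,}\end{cases}
\qquad\qquad
g_{r,t,q}=c_t\,s_{r,t,q}.
$$

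The vector $c\in\mathbb C^T$ is a function of $x$, and

$$
|c_t|\ge1,\qquad |a_{t,0}-c_t|\le2,\qquad \mathbb E\log|c_t|^2\le\log(1+PTN).\tag{5}
$$

The last bound follows from Jensen's inequality and the power constraint. Reveal $g$ to the receiver:

$$
I(x;y)\le I(x;y\mid g)+I(x;g).
$$

**Given $g$, slot $0$ is almost useless.** The pair $(x,g)$ determines $s$, so $h(y\mid x,g)=h(w)$. Hence

$$
I(x;y\mid g)\le\sum_n\bigl[h(y_n\mid g)-h(w_n)\bigr].
$$

The $R\times T$ matrix $H_n\operatorname{diag}(c)$ has entries $\sum_qZ_{r,t}[n,q]\,g_{r,t,q}$. It is thus a function of $g$, and it has the same column space as $H_n$. We apply Lemma 1 with $U=g$ and $k=T$.

- For $n\ne0$, take $V=H_na_n$. Since $s$ and $x$ are independent, $\mathbb E\|V\|^2=O(P)$. The $n$th term is therefore at most $T\log P+O(1)$.
- For $n=0$, the vector $H_0c=H_0\operatorname{diag}(c)\mathbf 1$ is a function of $g$, so subtracting it from $y_0$ does not change $h(y_0\mid g)$. The remaining signal is $V=H_0(a_0-c)$, and (5) gives $\mathbb E\|V\|^2=O(1)$. This term is therefore $O(1)$.

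Summing over the slots,

$$
I(x;y\mid g)\le T(N-1)\log P+O(1).\tag{6}
$$

**Revealing $g$ costs little.** Given $x$, the vector $g$ is a coordinatewise rescaling of $s$, so

$$
h(g\mid x)=h(s)+\sum_{r,t,q}\mathbb E\log|c_t|^2 .
$$

For $\varepsilon>0$, the function $\varphi(z)=\frac{\varepsilon}{\pi}(1+|z|^2)^{-1-\varepsilon}$ is a probability density on $\mathbb C$. Nonnegativity of relative entropy gives

$$
h(g)\le-\sum_{r,t,q}\mathbb E\log\varphi(g_{r,t,q})
=\sum_{r,t,q}\Bigl[\log\frac\pi\varepsilon+(1+\varepsilon)\,\mathbb E\log\bigl(1+|g_{r,t,q}|^2\bigr)\Bigr].
$$

Since $|c_t|\ge1$, we have $1+|g_{r,t,q}|^2\le|c_t|^2(1+|s_{r,t,q}|^2)$. Therefore

$$
I(x;g)\le\sum_{r,t,q}\Bigl[\log\frac\pi\varepsilon+\varepsilon\,\mathbb E\log|c_t|^2+(1+\varepsilon)\,\mathbb E\log\bigl(1+|s_{r,t,q}|^2\bigr)\Bigr]-h(s).
$$

Taking $\varepsilon=1/\log P$ and using (5), we get

$$
I(x;g)\le RTQ\log\log P+O(1).\tag{7}
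$$

Both (6) and (7) are uniform over admissible inputs, so

$$
N\,C(\rho)\le T(N-1)\log P+RTQ\log\log P+O(1).\tag{8}
$$

Since $\log P=\log\rho-\log T$, the bounds (4) and (8) prove the theorem for every $Z$ with $\Delta(Z)\ne0$. ∎

## 6. Remarks

**Fewer receive antennas.** The same construction gives the other lower bound of [1] (Proposition 3 there). Suppose $\delta>0$ but $R\delta<N-1$, and put $\ell_t=p(R,t)-p(0,t)$. Then $\ell_t\le N-1$, and (2) gives

$$
\sum_t\ell_t=\sum_{r,t}\bigl[p(r,t+1)-p(r,t)-Q\bigr]=R(N-TQ).
$$

Let antenna $t$ send Gaussian symbols in the $\ell_t$ slots $p(0,t)+1,\dots,p(R,t)$. Let it send $1$ in all other slots, which include $p(0,t)$. The argument after (3) again gives $v=0$ and $u=0$. The rest of Section 4, now with $d=RN$, yields

$$
\liminf_{\rho\to\infty}\frac{C(\rho)}{\log\rho}\ge R\Bigl(1-\frac{TQ}N\Bigr)
$$

for almost every $Z$. As in [1], one may first switch off any number of transmit antennas.

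**Remainder terms.** The analysis in [1] gives an $O(1)$ remainder in the lower bound for Gaussian fading, whereas (4) has $o(\log P)$. The theorem concerns only the limit, so this does not affect it.

**Sources of the ideas.** For $Q=1$, the condition on $R$ reads $RN\ge T(R+N-1)$. This says that the complete bipartite graph $K_{R,N}$ has enough edges for $T$ disjoint spanning trees, and Lemma 3 splits it into $T$ connected spanning subgraphs. Such decompositions are known in graph theory (see [11]); what is new is their use for this channel.

That a connected pattern of entries determines a generic rank-one matrix is familiar from matrix completion [12]. Dividing coordinates among summands to certify a rank is in the spirit of Draisma [13]. The bound (7) is an instance of the double-logarithmic growth studied by Lapidoth and Moser [14]. Its proof uses their duality method, with a heavy-tailed test density like the one in [7].
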